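\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,titlesec}

\renewcommand{\thesection}{\Roman{section}}
\titleformat{\section}{\Large\scshape\filcenter}{Part\ \thesection\,---}{0.3ex}{}
\titleformat{\subsection}{\large\scshape\filcenter}{\thesubsection.}{0.5ex}{}
\titleformat{\subsubsection}[runin]{\bfseries}{\thesubsubsection.}{0.5ex}{}[.]
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem1}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}

\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\End}{End}
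\DeclareMathOperator{\Hom}{Hom}
\newcommand{\bark}{{\overline{k}}}
\newcommand{\D}{\mathscr{D}}

\title{Geometric rigidity of simple modules via the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a simple module for an affine algebraic group over a field $k$. Bate and Stewart
proved that $V$ becomes absolutely rigid over a canonical finite purely inseparable extension
$k_V/k$. Their proof depends on the structure theorem of Pickert and Rasala for purely
inseparable field extensions. We give a short proof that needs no such structure theory.
For a finite purely inseparable extension $Z/S$, we identify the regular module of
$Z\otimes_SZ$ with the ring $\End_S(Z)$. The last non-zero term of its radical series contains
the identity operator, and the Leibniz rule then forces the socle and radical series to agree.
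\end{abstract}

\section*{Introduction}

Let $k$ be a field with algebraic closure $\bark$, and let $G$ be an affine algebraic $k$-group
scheme. When $k$ is imperfect, a simple $G$-module $V$ can fail to be semisimple after an
extension of scalars. Bate and Stewart \cite{BS24} discovered that over $\bark$ the failure is
very regular. In their terminology, a finite-dimensional module is \emph{rigid} if each
indecomposable summand has the same socle series as radical series. It is
\emph{geometrically rigid} if it is rigid over $\bark$, and \emph{absolutely rigid} if it is
rigid over every extension of the ground field.

The purpose of this note is to give a simpler proof of their main result, \cite[Thm.~1]{BS24},
which we establish in the following form.

\begin{theorem1}\label{thm:main}
Let $V$ be a simple $G$-module and let $k_V$ be the minimal field of definition of the Jacobson
radical of $\End_G(V)_\bark$. Then $k_V/k$ is finite and purely inseparable, and there is an
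integer $\ell\geq1$ such that
\[
\Soc^i(V_E)=\Rad^{\ell-i}(V_E)\qquad(0\leq i\leq\ell)
\]
for every field extension $E/k_V$. Hence $V_{k_V}$ is absolutely rigid and $V$ is geometrically
rigid.
\end{theorem1}

\begin{remarks*}\leavevmode
\begin{enumerate}
\item The proof in \cite{BS24}, the only earlier one known to us, uses two Morita equivalences
to pass to the centre $Z$ of $\End_G(V)$. It then quotes Rasala's theorem \cite{Ras71} that
$Z\otimes_k\bark$ is a product of truncated polynomial algebras, and checks rigidity on
monomials. Rasala's theorem rests in turn on Pickert's normal generating sequences and their
structure equations; see \cite[\S4]{RS19} for a summary.

Here that whole chain, including the calculation with monomials, is replaced by one induction
with commutators, Proposition~\ref{prop:key}. No generators of $Z$ are chosen. We also dispense
with Morita theory and Galois descent. The results we quote are the textbook facts listed in
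\S\ref{sec:prelims}.

\item The plan of reducing to $Z$ and descending from an algebraically closed field is that of
\cite{BS24}, where the existence of a common Loewy length $\ell$ is also implicit. The splitting
along the separable part of $Z/k$ is standard, and is used in \cite{Ras71,RS19,BS24}.

\item The ingredients of Proposition~\ref{prop:key} are classical. The filtration we use is
Grothendieck's filtration of differential operators by order \cite[\S16.8]{EGA}. It is well
known to exhaust the endomorphism ring of a finite purely inseparable extension; see for example
\cite[\S2]{Wec13}. Reaching a non-zero scalar by repeated commutators is the usual way to show
that a Weyl algebra is simple. We were also guided by Jennings' work on group algebras of
$p$-groups \cite{Jen41}, and by the Larson--Sweedler theorem that a finite-dimensional Hopf
algebra is generated by an integral under the action of its dual \cite{LS69}. Neither is used
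below. We know of no earlier use of these ideas to prove Theorem~\ref{thm:main}.
\end{enumerate}
\end{remarks*}

Part~\ref{parti} contains the complete proof. The reduction to $Z$ takes place in
\S\ref{sec:centre} and the commutator argument in \S\ref{sec:rigid}. Part~\ref{partii}, which is
not needed for the theorem, reads off the Loewy layers of $V_E$ and gives an example.

\section{Proof of Theorem \ref{thm:main}}\label{parti}

\subsection{Preliminaries}\label{sec:prelims}

We refer to \cite{Jan03} for representations of group schemes and to \cite{Lam} for ring theory.
Algebras are associative with $1$. For a $k$-space $X$ and a field extension $E/k$ we write
$X_E:=X\otimes_kE$.

\subsubsection{Standard facts}
We use elementary field theory and the following.
\begin{itemize}
\item[(F1)] The category of $G$-modules is the category of $k[G]$-comodules, and its simple
objects are finite-dimensional \cite[I.2.8--2.13]{Jan03}.
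\item[(F2)] Let $B$ be a finite-dimensional algebra over a field. Then $\Jac(B)$ contains every
nilpotent ideal, and is the unique nilpotent ideal with semisimple quotient. For a
finite-dimensional $B$-module $X$ we have $\Rad^iX=\Jac(B)^iX$ and
$\Soc^iX=\{x\in X\mid\Jac(B)^ix=0\}$.
\item[(F3)] (Schur, Wedderburn.) If $X$ is a faithful simple module for such a $B$, then
$D:=\End_B(X)$ is a division algebra and $B=\End_D(X)$. In particular $B$ is simple.
\item[(F4)] If $B$ is a finite-dimensional simple algebra with centre $Z$, then $B\otimes_ZF$ is
simple for every field extension $F/Z$ \cite[\S15]{Lam}.
\end{itemize}

\subsubsection{Rigid modules and rigid ideals}\label{sec:summands}
Suppose that $\Soc^iX=\Rad^{\ell-i}X$ for $0\leq i\leq\ell$, where $\ell\geq1$. Both series
respect direct sums, so the same equalities hold for every non-zero summand $U$ of $X$. Since
$\Rad^\ell U=0$ and $\Rad^{\ell-1}U=\Soc U\neq0$, the Loewy length of $U$ is $\ell$. Thus $X$ is
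rigid.

\begin{defn}
Let $B$ be a finite-dimensional commutative algebra over a field $F$. An ideal $J$ of $B$ is
\emph{$\ell$-rigid} if $\Ann_B(J^i)=J^{\ell-i}$ for $0\leq i\leq\ell$, where $J^0:=B$.
\end{defn}

Taking $i=0$ shows that such a $J$ is nilpotent. If $J_r\subseteq B_r$ are finitely many
$\ell$-rigid ideals, then clearly $\prod J_r\subseteq\prod B_r$ is $\ell$-rigid.

\begin{lemma}\label{lem:bc}
For any field extension $F'/F$, the ideal $J$ is $\ell$-rigid if and only if the ideal
$J\otimes_FF'$ of $B\otimes_FF'$ is $\ell$-rigid.
\end{lemma}

\begin{proof}
Powers commute with extension of scalars. So do annihilators, because the annihilator of
$(x_1,\dots,x_r)$ is the kernel of the linear map $b\mapsto(bx_1,\dots,bx_r)$. Finally, two
subspaces of $B$ are equal if and only if their extensions to $F'$ are equal.
\end{proof}

\subsubsection{Fields of definition}
Let $X$ be a finite-dimensional $k$-space. A subspace $Y\subseteq X_\bark$ is \emph{defined over}
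an intermediate field $F$ of $\bark/k$ if $Y=W\otimes_F\bark$ for some $F$-subspace
$W\subseteq X_F$. In that case $W=Y\cap X_F$. Fix a basis of $X$. Then $Y$ is defined over $F$
exactly when its reduced echelon basis has all its coordinates in $F$. These coordinates
therefore generate a smallest field of definition, which is finite over $k$.

\subsection{Reduction to the centre}\label{sec:centre}

\begin{center}
\framebox{From now on $V$ is a simple $G$-module, $D:=\End_G(V)$, and $Z$ is the centre of $D$.}
\end{center}

\begin{lemma}\label{lem:R}
The algebra $D$ is a finite-dimensional division algebra. There is a simple subalgebra
$R\subseteq\End_k(V)$ with centre $Z$ such that, for every field extension $E/k$, the module
$V_E$ has the same submodules for $G_E$ as for $R_E$.
\end{lemma}

\begin{proof}
Choose a $k$-basis $(f_\alpha)$ of $k[G]$ and write the comodule map as
$v\mapsto\sum_\alpha T_\alpha(v)\otimes f_\alpha$. Let $R$ be the subalgebra of $\End_k(V)$
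generated by the $T_\alpha$. The $f_\alpha$ also form an $E$-basis of $E[G_E]$, so an
$E$-subspace of $V_E$ is a subcomodule if and only if it is stable under every
$T_\alpha\otimes1$. This proves the assertion about submodules.

Likewise, $D$ is the centraliser of the $T_\alpha$, so $D=\End_R(V)$. As $V$ is a faithful simple
$R$-module, (F3) shows that $D$ is a division algebra and $R=\End_D(V)$ is simple. Each of $R$
and $D$ is the centraliser of the other, so both have centre $R\cap D$.
\end{proof}

Thus $Z/k$ is a finite field extension. For a field extension $E/k$, put $J(E):=\Jac(Z_E)$.
If $C$ is either $R$ or $D$, then $C_E=C\otimes_ZZ_E$, and we have
\begin{equation}\label{eq:jac}
\Jac(C_E)=C\otimes_ZJ(E).
\end{equation}
Indeed, the right-hand side is a nilpotent ideal with quotient $C\otimes_Z(Z_E/J(E))$. This
quotient is semisimple by (F4), because $Z_E/J(E)$ is a finite product of fields.

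\begin{lemma}\label{lem:transfer}
If $J(E)$ is $\ell$-rigid, then $\Soc^i(V_E)=\Rad^{\ell-i}(V_E)$ for $0\leq i\leq\ell$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:R} we may compute both series over $R_E$. By \eqref{eq:jac}, the ideal
$\Jac(R_E)^i$ is generated by the central subset $J(E)^i$. Since $V_E=V\otimes_ZZ_E$ is a free
$Z_E$-module, (F2) gives
\begin{equation}\label{eq:series}
\Rad^i(V_E)=V\otimes_ZJ(E)^i,\qquad \Soc^i(V_E)=V\otimes_Z\Ann_{Z_E}\bigl(J(E)^i\bigr).
\end{equation}
The lemma follows.
\end{proof}

\begin{lemma}\label{lem:kV}
The extension $k_V/k$ is finite and purely inseparable, and $J(k_V)\otimes_{k_V}\bark=J(\bark)$.
\end{lemma}

\begin{proof}
Let $k\subseteq F\subseteq\bark$. The ideal $\Jac(D_F)\otimes_F\bark$ is nilpotent, so it lies in
$\Jac(D_\bark)$. Conversely, $\Jac(D_\bark)\cap D_F$ is a nilpotent ideal of $D_F$, so it lies in
$\Jac(D_F)$. Hence $\Jac(D_\bark)$ is defined over $F$ if and only if it equals
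$\Jac(D_F)\otimes_F\bark$. By \eqref{eq:jac}, this happens if and only if
\begin{equation}\label{eq:def}
J(F)\otimes_F\bark=J(\bark).
\end{equation}
In particular, \eqref{eq:def} holds for $F=k_V$.

Now let $F$ be the perfect closure of $k$ in $\bark$. Then $Z_F/J(F)$ is a product of finite
separable extensions of $F$, so it remains semisimple over $\bark$, and \eqref{eq:def} holds.
Therefore $k_V\subseteq F$. Finiteness was noted in \S\ref{sec:prelims}.
\end{proof}

\subsection{On the rigidity of the diagonal ideal}\label{sec:rigid}

\subsubsection{The commutator argument}
Let $S$ be the separable closure of $k$ in $Z$, so that $Z/S$ is purely inseparable. Put
$A:=Z\otimes_SZ$, and let $I$ be the kernel of the multiplication map $A\to Z$. The ideal $I$ is
generated by the elements
\[
\delta_a:=a\otimes1-1\otimes a\qquad(a\in Z),
\]
since $a\otimes b\equiv1\otimes ab$ modulo these. In characteristic $0$ we have $I=0$. In
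characteristic $p$, each $a$ has $a^q\in S$ for some power $q$ of $p$, and then $\delta_a^q=0$.
So $I$ is nilpotent in either case. Let $\ell\geq1$ be the least integer with $I^\ell=0$.

\begin{prop}\label{prop:key}
The ideal $I$ is $\ell$-rigid.
\end{prop}

\begin{proof}
Let $M:=\End_S(Z)$, a ring under composition, and view $Z$ as the subring of multiplication
operators. Make $M$ an $A$-module by $(a\otimes b)\cdot f:=afb$. Then $\delta_a\cdot f$ is the
commutator $[a,f]=af-fa$.

This module is free of rank one. To see this, choose a non-zero
$\lambda\in\Hom_S(Z,S)\subseteq M$. As $Z$ is a field, the map $Z\to\Hom_S(Z,S)$ sending $b$ to
$\lambda b$ is injective, hence bijective. So every operator of rank one has the form
$a\lambda b$. Thus $M=A\cdot\lambda$, and $\dim_SM=\dim_SA$ gives $M\cong A$.

Define
\[
M_j:=I^j\cdot M\quad(j\geq0),\qquad \D_i:=\{f\in M\mid I^{i+1}\cdot f=0\}\quad(i\geq-1),
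\]
and put $M_j:=M$ for $j<0$. Note that $\D_{-1}=0$, that $[a,M_j]\subseteq M_{j+1}$ for all $j$,
and that $[a,\D_i]\subseteq\D_{i-1}$ for $i\geq0$. Since $M\cong A$, we must prove
$\D_{i-1}=M_{\ell-i}$ for $0\leq i\leq\ell$. The inclusion $\supseteq$ holds because
$I^\ell=0$. The other inclusion comes from two observations.

\medskip\noindent
(a) \emph{The identity operator lies in $M_{\ell-1}$.} Take $0\neq f\in M_{\ell-1}$. It is killed
by $I$, so it commutes with $Z$. Hence $f$ is multiplication by the non-zero element $c:=f(1)$,
and $1=(c^{-1}\otimes1)\cdot f\in M_{\ell-1}$.

\medskip\noindent
(b) \emph{Under composition, $\D_iM_j\subseteq M_{j-i}$ for all $i\geq-1$ and $j\geq0$.} We use
induction on $j$. There is nothing to prove if $i=-1$ or $j=0$. Otherwise $M_j=I\cdot M_{j-1}$ is
spanned by the commutators $[a,g]$ with $a\in Z$ and $g\in M_{j-1}$. For $f\in\D_i$, the Leibniz
rule gives
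\[
f\,[a,g]=[a,fg]-[a,f]\,g.
\]
By induction $fg\in M_{j-1-i}$, so the first term on the right lies in $M_{j-i}$. The second
term lies in $\D_{i-1}M_{j-1}$, which is contained in $M_{j-i}$, again by induction.

\medskip\noindent
Together these give $\D_{i-1}\subseteq\D_{i-1}M_{\ell-1}\subseteq M_{\ell-i}$, as required.
\end{proof}

\subsubsection{Base change}
It remains to carry this result from $A$ to the algebras $Z_E$.

\begin{cor}\label{cor:closed}
If $\Omega\supseteq k$ is algebraically closed, then $J(\Omega)$ is $\ell$-rigid and has
codimension $[S:k]$ in $Z_\Omega$.
\end{cor}

\begin{proof}
We have $S\otimes_k\Omega\cong\prod_\sigma\Omega$, where $\sigma$ runs through the $[S:k]$
embeddings of $S$ in $\Omega$ over $k$. Extend each $\sigma$ to $Z$, and regard $A$ as a
$Z$-algebra through its second factor. Then
\[
Z_\Omega=Z\otimes_S(S\otimes_k\Omega)\cong\prod_\sigma Z\otimes_{S,\sigma}\Omega
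\cong\prod_\sigma A\otimes_{Z,\sigma}\Omega.
\]
The ideal $\prod_\sigma I\otimes_{Z,\sigma}\Omega$ is $\ell$-rigid by Proposition~\ref{prop:key}
and Lemma~\ref{lem:bc}. It is nilpotent with quotient $\prod_\sigma\Omega$, so it is $J(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma~\ref{lem:kV} shows that $k_V/k$ is finite and purely inseparable. Together with
Corollary~\ref{cor:closed} for $\bark$, it also shows that $J(k_V)$ has codimension $[S:k]$ in
$Z_{k_V}$.

Let $E/k_V$ be any field extension and let $\Omega$ be an algebraic closure of $E$. Nilpotent
ideals remain nilpotent under extension of scalars, so
\[
J(k_V)\otimes_{k_V}\Omega\ \subseteq\ J(E)\otimes_E\Omega\ \subseteq\ J(\Omega).
\]
The outer terms both have codimension $[S:k]$, so all three are equal. Hence $J(E)$ is
$\ell$-rigid, by Corollary~\ref{cor:closed} and Lemma~\ref{lem:bc}. Lemma~\ref{lem:transfer} now
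gives $\Soc^i(V_E)=\Rad^{\ell-i}(V_E)$ for $0\leq i\leq\ell$, and $V_E$ is rigid by
\S\ref{sec:summands}. As $E/k_V$ was arbitrary, $V_{k_V}$ is absolutely rigid. The case $E=\bark$
says that $V$ is geometrically rigid.
\end{proof}

\section{Application to Loewy layers}\label{partii}

\subsection{Lengths and dimensions}

Keep the notation of Part~\ref{parti}. The space $\D_i$ consists of the $S$-linear differential
operators on $Z$ of order at most $i$. So $\ell-1$ is the largest order of such an operator, and
we obtain the following description of $V_E$.

\begin{cor}
Let $E/k_V$ be a field extension. Every indecomposable summand of $V_E$ has Loewy length $\ell$,
and for $j\geq0$ we have
\[
\dim_E\bigl(\Rad^j(V_E)/\Rad^{j+1}(V_E)\bigr)=[S:k]\cdot\dim_ZV\cdot\dim_Z(I^j/I^{j+1}).
\]
\end{cor}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:main} and \S\ref{sec:summands}. The last two
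proofs of Part~\ref{parti} identify $J(E)\otimes_E\Omega$ with
$\prod_\sigma I\otimes_{Z,\sigma}\Omega$, so $\dim_EJ(E)^j=[S:k]\cdot\dim_ZI^j$. Now apply
\eqref{eq:series}.
\end{proof}

Proposition~\ref{prop:key} is proved over $Z$ itself, where a truncated polynomial presentation
need not exist. Sweedler's non-modular extension \cite{Swe68} shows this.

\begin{example}
Let $S=k=\mathbb{F}_p(a,b,c)$ and $Z=k(x,y)$, where $x^{p^2}=a$ and $y^p=bx^p+c$. Then
$[Z:k]=p^3$, and with $u:=\delta_x$ and $v:=\delta_y$ we have
\[
A\cong Z[u,v]/(u^{p^2},\,v^p-bu^p).
\]
This algebra is graded, with basis $u^iv^j$ for $0\leq i<p^2$ and $0\leq j<p$. Hence
$\ell=p^2+p-1$.

If $A$ were a truncated polynomial $Z$-algebra, its two truncation exponents would be $p$ and
$p^2$. Some $w\in I\setminus I^2$ would then satisfy $w^p=0$. Writing
$w\equiv\alpha u+\beta v$ modulo $I^2$ and taking the component of $w^p$ in degree $p$, we would
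get $\alpha^p+b\beta^p=0$. Since $b$ is not a $p$th power in $Z=\mathbb{F}_p(x,y,b)$, this forces
$\alpha=\beta=0$, a contradiction.
\end{example}

{\footnotesize
\begin{thebibliography}{Wec13}
\setlength{\itemsep}{0pt}

\bibitem[BS24]{BS24}
M.~Bate and D.~I.~Stewart, \emph{Geometric rigidity of simple modules for algebraic groups},
arXiv:2409.05221.

\bibitem[EGA]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie},
Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem[Jan03]{Jan03}
J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Math. Surveys Monogr. 107,
Amer. Math. Soc., 2003.

\bibitem[Jen41]{Jen41}
S.~A.~Jennings, \emph{The structure of the group ring of a $p$-group over a modular field},
Trans. Amer. Math. Soc. \textbf{50} (1941), 175--185.

\bibitem[Lam01]{Lam}
T.~Y.~Lam, \emph{A first course in noncommutative rings}, 2nd ed., Grad. Texts in Math. 131,
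Springer, 2001.

\bibitem[LS69]{LS69}
R.~G.~Larson and M.~E.~Sweedler, \emph{An associative orthogonal bilinear form for Hopf
algebras}, Amer. J. Math. \textbf{91} (1969), 75--94.

\bibitem[Ras71]{Ras71}
R.~Rasala, \emph{Inseparable splitting theory}, Trans. Amer. Math. Soc. \textbf{162} (1971),
411--448.

\bibitem[RS19]{RS19}
Z.~Reichstein and A.~K.~Shukla, \emph{Essential dimension of inseparable field extensions},
Algebra Number Theory \textbf{13} (2019), 513--530.

\bibitem[Swe68]{Swe68}
M.~E.~Sweedler, \emph{Structure of inseparable extensions}, Ann. of Math. (2) \textbf{87}
(1968), 401--410.

\bibitem[Wec13]{Wec13}
M.~Wechter, \emph{Differential operators on modular extensions}, arXiv:1312.0240.

\end{thebibliography}}

\end{document}
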